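# Convergence of a stable phase field scheme to sharp interface two-phase flow, and the resolution it requires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite element scheme of Garcke, Hinze and Kahle is shown to converge to the sharp interface two-phase Navier–Stokes flow with surface tension, as long as this flow is smooth. The result holds in two and three dimensions, for different densities and viscosities, and on meshes that change in time. The error bound is explicit in the interface width $\epsilon$, the time step $\tau$ and the mesh size $H$, and its constant is independent of all three. Although the scheme is unconditionally stable, it can follow a moving interface only if $\tau=o(\epsilon^2)$. On fine enough meshes this condition is also sufficient. For double-well energies we assume that the density cut-off stays inactive, and obtain the mesh condition $H=o(\epsilon^{3/2})$, which we show to be sharp. For the double-obstacle energy no such assumption is needed, and the finest resolution is required only near the discrete interface.

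## Introduction

In this paper we ask for which time steps and meshes a discretization of the diffuse interface model

$$
\begin{aligned}
\rho\partial_tv+((\rho v+J)\cdot\nabla)v-\operatorname{div}(2\eta Dv)+\nabla p&=\mu\nabla\varphi+\rho g, &\operatorname{div}v&=0,\\
\partial_t\varphi+v\cdot\nabla\varphi&=m\Delta\mu, &\mu&=-\epsilon\Delta\varphi+\epsilon^{-1}W'(\varphi)
\end{aligned}\tag{1}
$$

of Abels, Garcke and Grün [AGG] computes the flow of two immiscible fluids. The density $\rho$ and the viscosity $\eta$ depend on the phase field $\varphi$, and $J=-\rho'(\varphi)m\nabla\mu$. The velocity satisfies the no-slip condition, and $\varphi,\mu$ satisfy homogeneous Neumann conditions. The mobility is $m=m_0\epsilon$, as in the computations of [GHK].

The formal limit of (1) as $\epsilon\to0$ is the free boundary problem

$$
\begin{aligned}
&\rho(\chi)(D_tu-g)-\operatorname{div}(2\eta(\chi)Du)+\nabla p=0,\quad \operatorname{div}u=0 &&\text{in }\Omega\setminus\Gamma(t),\\
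&[u]=0,\quad [2\eta(\chi)Du-p\,\mathrm{Id}]\nu=\gamma(\operatorname{div}\nu)\nu&&\text{on }\Gamma(t),\\
&D_t\chi=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{aligned}\tag{2}
$$

Here $D_t=\partial_t+u\cdot\nabla$, the function $\chi=\pm1$ marks the two fluids, and $\gamma=\int_{-1}^1\sqrt{2W}$. The normal $\nu$ of the interface $\Gamma(t)$ points into $\{\chi=1\}$, and $[\cdot]$ is the jump in direction $\nu$.

Garcke, Hinze and Kahle [GHK] construct an adaptive, unconditionally energy stable scheme for (1). They validate it against benchmark solutions of (2). We justify such a comparison by the estimate

$$
\max_k\Big(\|v^k-u(t_k)\|_{L^2}^2+\|\varphi^k-\chi(t_k)\|_{L^1}^2\Big)\le C\Big(\epsilon+\frac{\tau}{\epsilon^2}+\frac{H^2}{\tau}+\frac{H^2}{\epsilon^3}\Big)
$$

for well prepared data (Theorem 2). For the double-obstacle energy the last term is replaced by $h/\epsilon^2$, where $h$ is the mesh size near the discrete interface.

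We also prove two converse statements. Convergence to a flow with a moving interface forces $\tau=o(\epsilon^2)$ (Theorem 4). Convergence can fail for $H=\epsilon^{3/2}$, although the number of cells across the interface then tends to infinity (Theorem 5).

For fixed $\epsilon$, convergence of a related scheme is shown in [Gr]. Error estimates for the Cahn–Hilliard–Navier–Stokes system with polynomial dependence on $\epsilon^{-1}$ are the subject of [GLL]. Convergence of discrete phase fields to geometric flows without fluid is proved in [NV, FP], and the condition $H^2=o(\epsilon^3)$ appears in [NV] as a sufficient one. That convex splitting slows down Allen–Cahn interfaces is shown in [XLWB, DOSW].

On the continuous level, [AL] obtains varifold limits of (1) for $m\gg\epsilon$, and [AM] treats a Stokes/Cahn–Hilliard system with fixed mobility. Navier–Stokes/Allen–Cahn systems with equal densities and viscosities are treated in [HL, AFM], with the limit (2) in [AFM]. None of these covers (1) with $m=m_0\epsilon$. We are not aware of an earlier proof that a phase field scheme converges to (2).

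We compare the discrete solution directly with the solution of (2), so that neither a solution of (1) nor a spectral estimate is needed. The relative energy is that of [FH, FLS]. The idea of shifting the kink of $u$ by a corrector is due to [FH], and the role of the equipartition defect at small mobility was identified in [AFM]. Our treatment of both is different and gives a linear Gronwall inequality.

The paper has the following structure. Section 1 states the scheme and the error estimate. Section 2 estimates the consistency errors and the equipartition defect. Section 3 constructs the comparison velocity, and Section 4 proves the error estimate. The necessary conditions are derived in Section 5.

## Notation and assumptions

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and set $(\nabla w)_{ij}=\partial_jw_i$. The inner product $(a,b)_\epsilon=\epsilon(\nabla a,\nabla b)+\epsilon^{-1}(a,b)$ has the norm $\|\cdot\|_\epsilon$. Let $t_k=k\tau$ and $t_M=T$. We put $\partial_\tau a^k=(a^k-a^{k-1})/\tau$ and $\mathsf d\varphi^k=\varphi^k-\varphi^{k-1}$. Constants hidden in $\lesssim$ do not depend on $\epsilon,\tau,H,h$ or $k$.

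We make the following assumptions.

**A1.** $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, is a convex polytope, and $g$ is constant. The functions $\rho\in C^1$ and $\eta$ are Lipschitz and lie between positive constants. The density is affine on $[-\varphi_*,\varphi_*]$ for some $\varphi_*\ge1$.

**A2.** $W(r)=W_+(r)-r^2/2$ with $W_+$ convex, and one of the following holds.

* **(DW)** $W$ is even, $W'$ is Lipschitz, and $W(1)=W'(1)=0$. Moreover $W(r)\gtrsim(1-r)^2$ on $[0,1]$ and $W'(r)\gtrsim r-1$ for $r\ge1$.
* **(DO)** $W(r)=(1-r^2)/2$ on $[-1,1]$ and $W=\infty$ elsewhere. Here we put $W_+'=0$.

**A3.** Problem (2) has a solution on $[0,T]$ with a smoothly evolving closed hypersurface $\Gamma(t)\subset\Omega$. The velocity is Lipschitz in space and time. Near $\Gamma$, $u$ and $p$ are smooth up to $\Gamma$ from either side. In each phase $u(t)$ and $p(t)$ are bounded in $H^2$ and $H^1$, and $\partial_tu\in C^{1/2}([0,T];L^2(\Omega))$.

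**A4.** The meshes $\mathcal T^k$ are conforming and uniformly shape regular. Every simplex has an interior vertex and diameter at most $H$. The function $\varphi^k$ is piecewise affine on $\mathcal T^{k+1}$ as well. In case (DO), the simplices of $\mathcal T^{k+1}$ within distance $2\epsilon$ of $\{|\varphi^k|<1\}\cup\{|\varphi^{k+1}|<1\}$ have diameter at most $h\le H$.

**A5.** The discrete phase fields satisfy $|\varphi^k|\le\varphi_*$.

**Remark 1.** A5 is automatic in case (DO). In case (DW) it is a hypothesis on the computed solution: the density cut-off of [GHK] is never activated. Under A5 the polynomial energy satisfies (DW) after a change outside $[-\varphi_*,\varphi_*]$. The relaxed double-obstacle energy of [GHK] with a fixed relaxation parameter satisfies (DW) after rescaling $\varphi$ and adding a constant. A factor in front of the energy is removed by rescaling $\rho,\eta,\mu$ and $m_0$.

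A4 allows coarsening wherever it leaves the phase field unchanged, so that the projection used in [GHK] is the identity. For the existence of smooth solutions of (2) in smooth containers we refer to [PS].

**Geometry.** Let $d$ be the signed distance to $\Gamma(t)$, with the sign of $\chi$, and let $\nu=\nabla d$. Fix $r_0$ so that the smoothness in A3 holds in the tubular neighbourhood $\{|d|<3r_0\}\Subset\Omega$. For $s\in\Gamma(t)$ we set

$$
\langle\zeta\rangle(s)=\int_{-2r_0}^{2r_0}|\zeta(s+r\nu)|\,dr,\qquad \zeta^\sharp(s)=\operatorname*{ess\,sup}_{|r|<2r_0}|\zeta(s+r\nu)| .
$$

From $(\zeta^\sharp)^4\lesssim\langle\zeta^4\rangle+\langle\zeta^3\nabla\zeta\rangle$ and $H^1\subset L^6$ we get $\|\zeta^\sharp\|_{L^4(\Gamma)}\lesssim\|\zeta\|_{H^1}$.

Since $u$ is continuous and solenoidal, $[\nabla u]=2l\otimes\nu$ with $l\cdot\nu=0$. We extend $l$ smoothly, with $l\cdot\nu=0$ and support in $\{|d|<r_0\}$. Then

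$$\nabla u=A+\chi\,l\otimes\nu,\tag{3}$$

where $A$ is bounded in $H^1\cap L^\infty$ and Lipschitz in $\{|d|<2r_0\}$.

Let $\xi=\beta(d)\nu$, where $\beta\in C_c^\infty(-r_0,r_0)$ is even and nonnegative, $\beta(0)=1$, and $1-\beta(r)\gtrsim r^2$ for $|r|\le r_0$. Let $\vartheta$ be a smooth, odd, monotone truncation of $d$, which equals $d$ near $\Gamma$ and is locally constant for $|d|\ge r_0$. The function $D_td$ is piecewise smooth and vanishes on $\Gamma$, and $\nabla D_td=D_t\nu+(\nabla u)^T\nu$. Hence

$$|D_t\vartheta|\lesssim|\vartheta|,\qquad|\xi\cdot D_t\xi|\lesssim\vartheta^2,\qquad|D_t\xi+(\nabla u)^T\xi-\alpha\xi|\lesssim|\vartheta|,\tag{4}$$

where $\alpha$ is a smooth extension of $\nu\cdot(\nabla u)\nu|_\Gamma$ supported in $\{|d|<r_0\}$.

## 1 The fully discrete setting and the error estimate

Let $\mathcal V^k$ be the space of continuous piecewise affine functions on $\mathcal T^k$, and let $\mathcal I$ denote Lagrange interpolation. Let $\mathcal X^k\subset H^1_0(\Omega)^n$ consist of the piecewise quadratic fields whose divergence is orthogonal to $\mathcal V^k$. We put $\mathcal K=H^1(\Omega)$ in case (DW) and $\mathcal K=\{\Psi\in H^1(\Omega):|\Psi|\le1\}$ in case (DO).

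With $\rho^k=\rho(\varphi^k)$, $\eta^k=\eta(\varphi^k)$ and $b^k=\rho^kv^k-\rho'(\varphi^k)m\nabla\mu^k$, we define for a sequence $y=(y^k)$

$$
\begin{aligned}
\mathcal A^k(y;w)={}&\big(\rho^{k-1}\partial_\tau y^{k+1}+\tfrac12(\partial_\tau\rho^k)y^{k+1},w\big)+(2\eta^kDy^{k+1},Dw)\\
&+\tfrac12((b^k\cdot\nabla)y^{k+1},w)-\tfrac12((b^k\cdot\nabla)w,y^{k+1}).
\end{aligned}
$$

**The scheme.** Let $v^0\in H^1_0(\Omega)^n$, $\varphi^{-1}=\varphi^0\in\mathcal K\cap\mathcal V^0$ and $\mu^0=0$. For $k\ge0$ find $v^{k+1}\in\mathcal X^{k+1}$, $\mu^{k+1}\in\mathcal V^{k+1}$ and $\varphi^{k+1}\in\mathcal K\cap\mathcal V^{k+1}$ such that, for all $w,\Phi,\Psi$ in the same three sets,

$$\mathcal A^k(v;w)=(\mu^{k+1}\nabla\varphi^k+\rho^kg,w),\tag{5}$$

$$(\partial_\tau\varphi^{k+1}+v^{k+1}\cdot\nabla\varphi^k,\Phi)+m(\nabla\mu^{k+1},\nabla\Phi)=0,\tag{6}$$

$$\epsilon(\nabla\varphi^{k+1},\nabla(\Psi-\varphi^{k+1}))\ge(F^{k+1},\Psi-\varphi^{k+1}),\tag{7}$$

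where $F^{k+1}=\mu^{k+1}-\epsilon^{-1}(W_+'(\varphi^{k+1})-\varphi^k)$.

In case (DW), (7) is an equation, and this is the scheme of [GHK, Section 2] with a simpler first step. Its solvability is shown there.

Case (DO) is the obstacle version. Here (5) and (6) determine $v^{k+1}$ and $\nabla\mu^{k+1}$ as affine functions of any $\varphi^{k+1}$ that has the mass of $\varphi^k$. Then (7) is a variational inequality on a compact polytope and has a solution. The mean of $\mu^{k+1}$ is the multiplier of the mass constraint. All our statements hold for every solution.

Let $E(\varphi)=\int_\Omega\frac\epsilon2|\nabla\varphi|^2+\frac1\epsilon W(\varphi)$. The quantity

$$\mathcal S=\sum_{k=1}^M\big(\|\mathsf d\varphi^k\|_\epsilon^2+\tau\epsilon\|\nabla\mu^k\|^2\big)$$

measures dissipation that has no counterpart in (2). We recall the stability result of [GHK].

**Theorem 1.** *For every sequence $y$ in $H^1_0(\Omega)^n$,*

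$$\mathcal A^k(y;y^{k+1})=\partial_\tau\int_\Omega\frac{\rho^k}2|y^{k+1}|^2+\frac\tau2\int_\Omega\rho^{k-1}|\partial_\tau y^{k+1}|^2+\int_\Omega2\eta^k|Dy^{k+1}|^2.\tag{8}$$

*Moreover,*

$$\partial_\tau E(\varphi^{k+1})+\frac1{2\tau}\|\mathsf d\varphi^{k+1}\|_\epsilon^2+m\|\nabla\mu^{k+1}\|^2\le-(\mu^{k+1}\nabla\varphi^k,v^{k+1}).\tag{9}$$

*If the initial energy is bounded, then $\max_k(\|v^k\|^2+E(\varphi^k))+\tau\sum_{k\ge1}\|\nabla v^k\|^2+\mathcal S\lesssim1$.*

*Proof.* Identity (8) follows by expanding the square. For (9), take $\Phi=\mu^{k+1}$ and $\Psi=\varphi^k$, and use the convexity of $W_+$. Adding (5) with $w=v^{k+1}$ and summing gives the bounds. ∎

We now introduce the relative energy. Let $q=\sqrt{2W}$, $\psi(r)=\int_0^rq$ and $c_W=\psi(1)=\gamma/2$. For $\varphi\in\mathcal K$ we abbreviate $q=q(\varphi)$ and $\psi=\psi(\varphi)$, and set

$$
f=\varphi-\chi,\qquad R=\epsilon\nabla\varphi-q\xi,\qquad e=\frac\epsilon2|\nabla\varphi|^2+\frac{q^2}{2\epsilon},\qquad P=\frac\epsilon2|\nabla\varphi|^2-\frac{q^2}{2\epsilon},
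$$

$$\iota=e-\xi\cdot\nabla\psi=\frac{|R|^2+(1-|\xi|^2)q^2}{2\epsilon}.\tag{10}$$

The error functionals are

$$I(\varphi,t)=\int_\Omega\iota=E(\varphi)+(\psi,\operatorname{div}\xi),\qquad B(\varphi,t)=\int_\Omega|f||\vartheta| .$$

For bounded $\varphi$ both are Lipschitz in $t$. We write $I^k=I(\varphi^k,t_k)$ and $B^k=B(\varphi^k,t_k)$.

**Theorem 2.** *Assume A1–A5. Let $\delta_0=\|v^0-u(0)\|^2+I^0+B^0$ and*

$$
\delta=\epsilon+\frac\tau{\epsilon^2}+\frac{H^2}\tau+\begin{cases}H^2/\epsilon^3&\text{in case (DW)},\\ h/\epsilon^2&\text{in case (DO)}.\end{cases}
$$

*There are $\delta_*,C>0$, independent of $\epsilon,\tau,H,h$, such that $\delta_0+\delta\le\delta_*$ implies*

$$\max_{k\le M}\Big(\|v^k-u(t_k)\|^2+\|\varphi^k-\chi(t_k)\|_{L^1}^2+\big|E(\varphi^k)-\gamma|\Gamma(t_k)|\big|^2\Big)+\mathcal S\le C(\delta_0+\delta).\tag{11}$$

**Remark 2.** Let $\theta_0'=q(\theta_0)$ and $\theta_0(0)=0$. The profile $\theta_0(d/\epsilon)$, cut off to $\pm1$ away from $\Gamma(0)$, has $I+B\lesssim\epsilon^2$. Interpolation changes this by $O(H/\epsilon)=O(\delta)$. Hence data with $\delta_0\lesssim\delta$ exist.

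In case (DW) the choice $\tau=\epsilon^3$, $H=\epsilon^2$ gives errors of order $\epsilon^{1/2}$. In case (DO) the choice $\tau=h=\epsilon^{2+a}$, $H=\epsilon^{1+a}$ with $0<a\le1$ gives the order $\epsilon^{a/2}$. A term like $H^2/\tau$ is familiar from schemes whose mesh may change in every step [Du].

In Sections 2–4 we assume A1–A5 and that $\delta_0+\delta$ is small. In particular $\tau\le\delta\epsilon^2$ and $H\le\delta\epsilon$.

## 2 Consistency and equipartition of energy

### 2.1 Coercivity

By A2 we have $\big||r|-1\big|\lesssim q(r)$ and $|\psi(r)-c_Wr|\lesssim q(r)+q(r)^2$. By (10),

$$|R|^2+\vartheta^2q^2+(\epsilon|\nabla\varphi|-q)^2+(q-\epsilon\xi\cdot\nabla\varphi)^2\lesssim\epsilon\iota.\tag{12}$$

**Lemma 1.** *Let $\varphi\in\mathcal K$.*

*(a) $E\lesssim1+I$, $\ \|q\|_{L^1}\lesssim\epsilon+\sqrt{\epsilon I}$, $\ \langle e\rangle\lesssim1+\langle\iota\rangle$ and $\ \langle q\rangle\lesssim\epsilon+\sqrt{\epsilon\langle\iota\rangle}$.*

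*(b) For bounded Borel functions $\omega\ge0$, $\ \int_\Omega\omega(\varphi)e\lesssim(I+\epsilon)\sup\omega+\int_{-1}^1\omega q\,dr$.*

*(c) If $|\varphi|\le\varphi_*$, then $\|\langle f\rangle\|_{L^2(\Gamma)}^2+\|f\|^2_{L^2(|d|>r_0)}\lesssim B$ and $\int_\Omega|f||\zeta|\lesssim\sqrt B\,\|\zeta\|_{H^1}$.*

*(d) Let in addition $I+B+\epsilon\lesssim\lambda^2$. Let $Y$ be a bounded vector field that is Lipschitz in $\{|d|<2r_0\}$ and tangential on $\Gamma$. Then $|(f,Y\cdot\nabla\zeta)|\lesssim\lambda\|\zeta\|_{H^1}$.*

*Proof.* (a) Integrate $e=\iota+\xi\cdot\nabla\psi$ and $q=(q-\epsilon\xi\cdot\nabla\varphi)+\epsilon\xi\cdot\nabla\varphi$ over $\Omega$ or over a normal segment, and integrate the last terms by parts. The claims follow from (12), $|\psi|\lesssim1+\epsilon e$ and $|\varphi|\lesssim1+q$.

(b) Argue in the same way with $\int_0^\varphi\omega q$ in place of $\psi$. Its modulus is at most $\int_{-1}^1\omega q+Cq^2\sup\omega$.

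(c) Since $f$ is bounded, $\langle f\rangle^2\lesssim\langle fd\rangle$. For the second claim, combine the first with the bound for $\zeta^\sharp$.

(d) Let $\|\zeta\|_{H^1}=1$. By (c) we may assume that $Y$ is supported in $\{|d|<2r_0\}$, and we may replace $Y\cdot\nabla\zeta$ by $\operatorname{div}(\zeta Y)$. Since $\|q\|\lesssim\lambda$, we may also replace $f$ by $\psi/c_W-\chi$.

Let $\zeta_1$ be the truncation of $\zeta$ at height $1/\lambda$. The remainder $\zeta-\zeta_1$ vanishes outside a set of measure at most $\lambda^2$ and therefore contributes $O(\lambda)$. Next, $(\chi,\operatorname{div}(\zeta_1Y))=0$ because $Y$ is tangential. Using $|Y\cdot\xi|\lesssim|\vartheta|$ and (12), we get

$$|(\psi,\operatorname{div}(\zeta_1Y))|=\Big|\int_\Omega\zeta_1\frac q\epsilon\,Y\cdot(R+q\xi)\Big|\lesssim\sqrt I\Big(\int_\Omega\zeta_1^2e\Big)^{1/2}.$$

Finally, $\int\zeta_1^2e\le I/\lambda^2-(\psi,\operatorname{div}(\zeta_1^2\xi))\lesssim1$. ∎

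By (a) the initial energy is bounded, so the bounds of Theorem 1 hold.

### 2.2 The transport equation

Let $V^k$ be solenoidal fields that vanish on $\partial\Omega$ and are bounded in $W^{1,\infty}$. They are specified in Section 3. We put $z^k=v^k-V^k$, $\mathcal D^0=0$ and

$$\mathcal D^k=\|\nabla z^k\|^2+\epsilon\|\nabla\mu^k\|^2+\tau^{-1}\|\mathsf d\varphi^k\|_\epsilon^2\qquad(k\ge1).$$

**Lemma 2.** *For $k\ge1$ there is $j^k\in L^2(\Omega)^n$ such that*

$$(\partial_\tau\varphi^k,\zeta)=(\varphi^{k-1}v^k+j^k,\nabla\zeta)\quad\forall\zeta\in H^1(\Omega),\qquad\|j^k\|+\|\mathsf d\varphi^k\|\lesssim\epsilon+\sqrt{\epsilon\mathcal D^k}.\tag{13}$$

*Proof.* Let $\zeta_h\in\mathcal V^k$ be the Clément interpolant of $\zeta$. By (6), the difference $(\partial_\tau\varphi^k,\zeta)-(\varphi^{k-1}v^k,\nabla\zeta)$ equals

$$(\partial_\tau\varphi^k+v^k\cdot\nabla\varphi^{k-1},\zeta-\zeta_h)-m(\nabla\mu^k,\nabla\zeta_h)+\big(\operatorname{div}z^k,\varphi^{k-1}\zeta-\mathcal I(\varphi^{k-1}\zeta_h)\big).$$

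Let $\mathsf h$ be the local mesh size. By A4, $\mathsf h\le\epsilon^{3/2}$ wherever $\nabla\varphi^{k-1}\ne0$. Thus $\mathsf h\nabla\varphi^{k-1}$ is $O(\epsilon)$ in $L^2$. It is $O(1)$ in $L^\infty$, and hence $O(\epsilon^{2/3})$ in $L^3$. With $v^k=V^k+z^k$, the expression above is therefore bounded by

$$C\big(H\|\partial_\tau\varphi^k\|+\epsilon+(\epsilon^{2/3}+H)\|\nabla z^k\|+\epsilon\|\nabla\mu^k\|\big)\|\nabla\zeta\|.$$

Since $H^2\le\tau$, the Riesz representation theorem gives the claim. ∎

For $t\in[t_{k-1},t_k]$ let $\varphi(t)$ be the affine interpolant in time, and let $f(t)=\varphi(t)-\chi(t)$. By (13) and $D_t\chi=0$, every smooth $\Phi$ satisfies

$$\frac d{dt}(f,\Phi)=(f,D_t\Phi)+\big(\varphi^{k-1}(v^k-u)+\tilde\jmath,\nabla\Phi\big),\qquad\|\tilde\jmath\|\lesssim\epsilon+\sqrt{\epsilon\mathcal D^k},\tag{14}$$

where $\tilde\jmath=j^k+(\varphi^{k-1}-\varphi(t))u$.

### 2.3 Reconstruction of the phase field

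To write the capillary force as the divergence of a stress, we use an elliptic reconstruction in the sense of [MN]. In the rest of this section we omit the index $k+1$ from $\mu,F,\mathsf d\varphi,\mathcal D$. We set

$$X=\epsilon^{3/2}\|\nabla\mu\|\le\epsilon\sqrt{\mathcal D},\qquad N=\delta+\sqrt{\delta\mathcal D}+\delta\mathcal D .$$

Let $\hat\varphi=\varphi^{k+1}+\hat e\in\mathcal K$ be the solution of the coercive problem

$$\epsilon(\nabla\hat\varphi,\nabla(\Psi-\hat\varphi))\ge(\hat F,\Psi-\hat\varphi)\quad\forall\Psi\in\mathcal K,\qquad\hat F=F-\hat e/\epsilon .$$

**Lemma 3.** *The function $\hat\varphi$ lies in $H^2(\Omega)$ and satisfies the Neumann condition. Moreover,*

$$-\epsilon\Delta\hat\varphi+\epsilon^{-1}W'(\hat\varphi)=\mu+\kappa,\qquad\epsilon|\kappa|\lesssim|\hat e|+|\mathsf d\varphi|,\tag{15}$$

*holds in $\Omega$ in case (DW), and on $\{|\hat\varphi|<1\}$ in case (DO). We have*

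$$\epsilon^{1/2}\|\nabla\hat\varphi\|+\epsilon^{3/2}\|\nabla^2\hat\varphi\|\lesssim1+X,\tag{16}$$

$$(1+X)\big(\epsilon^{1/2}\|\nabla\hat e\|+\epsilon^{-3/2}\|\hat e\|+\epsilon^{-3/2}\|\mathsf d\varphi\|\big)\lesssim N,\tag{17}$$

*and $\hat I:=I(\hat\varphi,t_k)\le I^{k+1}+CN$.*

*Proof.* We use the $H^2$ regularity of the Neumann problem on convex domains [Gri]. Test with $-\Delta\hat\varphi$, in case (DO) after a monotone penalization of the constraint. This gives

$$\epsilon\|\Delta\hat\varphi\|^2+\epsilon^{-1}\|\nabla\hat\varphi\|^2\le\|\nabla(F+\varphi^{k+1}/\epsilon)\|\,\|\nabla\hat\varphi\|\lesssim\epsilon^{-3/2}(1+X)\|\nabla\hat\varphi\|.$$

Hence (15) and (16) hold, and $\|\nabla\hat F\|\lesssim\epsilon^{-3/2}(1+X)$.

*Case (DW).* Here $\varphi^{k+1}$ is the Ritz projection of $\hat\varphi$ for $(\cdot,\cdot)_\epsilon$. Céa's lemma and the Aubin–Nitsche argument give

$$\|\hat e\|_\epsilon\lesssim\frac H\epsilon(1+X),\qquad\epsilon^{-1/2}\|\hat e\|\lesssim\frac{H^2}{\epsilon^2}(1+X).$$

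*Case (DO).* We localize the argument of [Fa]. The multiplier $\varpi=\hat F+\epsilon\Delta\hat\varphi$ vanishes on $\{|\hat\varphi|<1\}$. On $\{\hat\varphi=\pm1\}$ it equals $\hat F$ and has the sign $\pm$.

Choose $0\le\omega\le1$ with $|\nabla^i\omega|\lesssim\epsilon^{-i}$, such that $\omega=1$ within distance $\epsilon$ of the set in A4 and $\omega=0$ beyond distance $2\epsilon$. Call a node *$\pm$-saturated* if $\hat\varphi=\pm1$ on more than half of its star. Let $\Psi\in\mathcal V^{k+1}$ equal $\pm1$ at these nodes and $\hat\varphi$ at all others.

On the star $\mathcal O$ of a saturated node, two applications of Poincaré's inequality and the embedding $H^2\subset C^0$ give $|\hat\varphi\mp1|\lesssim(\operatorname{diam}\mathcal O)^{2-n/2}\|\nabla^2\hat\varphi\|_{L^2(\mathcal O)}$. So $\Psi$ satisfies the usual interpolation estimates. Put

$$\zeta_h=\mathcal I(\omega(\Psi-\varphi^{k+1})),\qquad\zeta=\omega\hat e-\zeta_h.$$

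Since $\nabla^2\hat e=\nabla^2\hat\varphi$ on each simplex,

$$\|\zeta\|+h\|\nabla\zeta\|\lesssim h^2\epsilon^{-3/2}(1+X+\|\hat e\|_\epsilon).$$

For every $y\in H^1$ we have $(\hat e,y)_\epsilon=(F,y)-\epsilon(\nabla\varphi^{k+1},\nabla y)-(\varpi,y)$. We use this for $y=\zeta_h$ and $y=(1-\omega)\hat e$. The function $\varphi^{k+1}+\zeta_h$ is admissible in (7). Also $\varpi\hat e\ge0$, and $\nabla\varphi^{k+1}=0$ where $\omega<1$. Therefore

$$\|\hat e\|_\epsilon^2\le(F,(1-\omega)\hat e)-(\varpi,\zeta_h)+(\hat e,\zeta)_\epsilon .$$

For the first term, take a vertex of a simplex on which $\omega\not\equiv1$. On its star $\varphi^k$ is constant and $\varphi^{k+1}\equiv\pm1$, say $+1$. There $\hat e\le0$ and $\nabla F=\nabla\mu$. By (7), the mean of $F$ against the hat function of the vertex is nonnegative. Poincaré's inequality thus bounds the first term by $CH\|\nabla\mu\|\|\hat e\|$.

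For the second term we consider $\varpi_+$; the part $\varpi_-$ is symmetric. If all vertices of a simplex are $+$-saturated, then $\zeta_h\ge0$ on it, and it contributes nothing positive. Otherwise we use $-\varpi_+\zeta_h\le\hat F_+|\zeta|$. On the star $\mathcal O$ of a vertex that is not $+$-saturated, $\hat F_+\le\epsilon|\Delta\hat\varphi|$ holds on at least half of $\mathcal O$. Hence

$$\|\hat F_+\|_{L^2(\mathcal O)}\lesssim\epsilon\|\Delta\hat\varphi\|_{L^2(\mathcal O)}+h\|\nabla\hat F\|_{L^2(\mathcal O)}.$$

So the second term is at most $C\epsilon^{-1/2}(1+X)\|\zeta\|$. Since $h/\epsilon$ is small, we conclude that

$$\|\hat e\|_\epsilon\lesssim h/\epsilon+(H/\epsilon)X.$$

In both cases the second factor in (17) is $O(\delta+\sqrt{\delta\mathcal D})$, where we also use $\epsilon^{-3}\|\mathsf d\varphi\|^2\le\tau\epsilon^{-2}\mathcal D$. This proves (17). Finally,

$$|\hat I-I^{k+1}|\lesssim\epsilon^{1/2}(1+X)\|\nabla\hat e\|+\epsilon^{-1}(\|\hat e\|+\|\hat e\|^2)+\tau\lesssim N.\qquad∎$$

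### 2.4 The equipartition defect

Inequality (12) controls the defect $P$ only by the square root of $I$. Gronwall's lemma requires a linear bound.

**Lemma 4.** *For every $\theta>0$, the defect $P$ of $\hat\varphi$ satisfies $\big|\int_\Omega\alpha P\big|\le\theta\mathcal D+C_\theta(\hat I+N)$.*

*Proof.* All quantities refer to $\varphi=\hat\varphi$ and to the time $t_k$. Since $|P|\le e$ and $E(\hat\varphi)\lesssim1+N$, we may assume $N\le1$. Then $X\le N$ and $\hat I+E(\hat\varphi)\lesssim1$.

*Step 1: an inner variation.* Let $\mathcal J=\{r\in(-1,1):q(r)>\sqrt\epsilon\}$ and

$$G(r)=\int_0^r\frac{1_{\mathcal J}}q,\qquad G_1(r)=\int_1^rG,\qquad L(r)=1+\big|\log\big((1-|r|)_++\sqrt\epsilon\big)\big|.$$

The function $G_1$ is even, and we have $|G|\lesssim L$, $|G_1|\lesssim Lq$ and $|G_1W'|\lesssim Lq^2$. Lemma 1(b) gives

$$\epsilon\int_\Omega L^2e+\int_{\{\varphi\notin\mathcal J\}}e\lesssim\hat I+\epsilon.$$

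The stress $\Sigma=e\,\mathrm{Id}-\epsilon\nabla\varphi\otimes\nabla\varphi$ satisfies $\operatorname{div}\Sigma=(\mu+\kappa)\nabla\varphi$ and $\Sigma\nabla\varphi=-P\nabla\varphi$ in $\Omega$. In case (DO) this uses $\nabla\varphi=0$ on the contact set. Testing with $\epsilon G(\varphi)\alpha\xi$ yields

$$\int_{\{\varphi\in\mathcal J\}}\alpha P\,\frac{\epsilon\xi\cdot\nabla\varphi}q=\epsilon\int_\Omega G\,\Sigma:\nabla(\alpha\xi)+\epsilon(\kappa,G\alpha\xi\cdot\nabla\varphi)-\epsilon(G_1,\operatorname{div}(\mu\alpha\xi)).$$

In the last term we express the undifferentiated $\mu$ by (15). By (16) and (17), the right-hand side is then at most

$$C\Big(\epsilon\int_\Omega L^2e+\frac{X^2}\epsilon+N\Big)\lesssim\hat I+N$$

in modulus. By (12), $|P|\,|1-\epsilon\xi\cdot\nabla\varphi/q|\lesssim\iota\,(1+\epsilon|\nabla\varphi|/q)$. It remains to estimate

$$Q=\int_{\{\varphi\in\mathcal J\}\cap\operatorname{supp}\alpha}\iota\,\frac{\epsilon|\nabla\varphi|}q .$$

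*Step 2: a pointwise gradient bound.* Let $\mathsf M$ be the centred maximal operator, and let $\mathsf M_r$ be its restriction to radii at most $r$. For $y\in H^2$ and almost every $x$, Green's formula on balls gives two facts. The means of $y$ over balls of radius at most $r$ differ from $y(x)$ by $O(r^2\mathsf M_r\Delta y)$, and $r|\nabla y|\lesssim\mathsf M_ry+r^2\mathsf M_r\Delta y$. Since $|y|=y+2y_-$, we obtain

$$r|\nabla y|+\mathsf M_ry\lesssim|y|+\mathsf M_ry_-+r^2\mathsf M_r\Delta y\quad\text{at }x.\tag{18}$$

This is an inequality of Glaeser type, cf. [LN]. We apply it to $y=1\mp\varphi$, where $\pm\varphi(x)\ge0$.

*Step 3: case (DO).* Let $\mathfrak g=(\epsilon|\mu|-3)_+1_{\{|\varphi|<1\}}$. We have $-\epsilon\Delta\varphi=\hat F1_{\{|\varphi|<1\}}$ and $\epsilon|\hat F-\mu|\le3$, so $\epsilon^2|\Delta\varphi|\le6+\mathfrak g$. Testing with $\epsilon\operatorname{sgn}(\mu)(\epsilon|\mu|-3)_+$ gives

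$$\|\mathfrak g\|^2\le\epsilon^3\|\nabla\varphi\|\|\nabla\mu\|\lesssim\epsilon X.$$

Here $y\ge0$ and $y(x)\le q^2$. So (18) with $r=\epsilon q(1+\mathsf M\mathfrak g)^{-1/2}$ shows that $\epsilon|\nabla\varphi|\lesssim q(1+\mathsf M\mathfrak g)^{1/2}$. The integrand of $Q$ is therefore $O(\iota)$ where $\mathsf M\mathfrak g\le1$, and $O(\epsilon^{-1}(\mathsf M\mathfrak g)^2)$ elsewhere. Hence $Q\lesssim\hat I+N$.

*Step 4: case (DW).* Let $\mathfrak g=\epsilon|\mu+\kappa|+(|\varphi|-1)_+$. Then $\epsilon^2|\Delta y|\lesssim|y|+\mathfrak g$ and $y_-\le\mathfrak g$. In (18) we take for $r$ a small fixed multiple of $\epsilon$ and absorb $\mathsf M_ry$. This gives $\epsilon|\nabla\varphi|\lesssim q+\mathsf M\mathfrak g$. We distinguish whether $\mathsf M\mathfrak g\le q$ or not, and use $q>\sqrt\epsilon$, to find

$$Q\lesssim\hat I+\epsilon^{-3/2}\|\mathfrak g\|_{L^3}^3 .$$

Testing (15) with $\pm(\pm\varphi-1)_+^2$ gives $\|\mathfrak g\|_{L^3}\lesssim\epsilon\|\mu+\kappa\|_{L^3}$. By (17),

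$$\|\epsilon\kappa\|_{L^3}^3\lesssim\|\mathsf d\varphi\|^2+\|\hat e\|^{3/2}\|\hat e\|_{H^1}^{3/2}\lesssim\epsilon^{3/2}N.$$

The function $q$ is Lipschitz and $W'=qq'$. Testing (15) with $\mu$ gives

$$\|\mu\|^2=(R,\nabla\mu)+\big(\epsilon^{-1}q'(q-\epsilon\xi\cdot\nabla\varphi)-q\operatorname{div}\xi-\kappa,\ \mu\big).$$

By (12) this implies $\epsilon\|\mu\|^2\lesssim\hat I+N$. Interpolation now yields

$$\epsilon^{3/2}\|\mu\|_{L^3}^3\lesssim(\hat I+N)^{3/4}(\hat I+N+\mathcal D)^{3/4}.$$

Young's inequality and $\hat I+N\lesssim1$ complete the proof. ∎

## 3 The comparison velocity

For different viscosities $\nabla u$ jumps across $\Gamma$. Following [FH], we add a field that moves this jump to the discrete interface.

Let $\lambda_k=\lambda_0e^{\Lambda t_k}$, where $\lambda_0^2\ge\delta$, $\lambda_M$ is sufficiently small, and $\Lambda\lambda_M\le1$. No constant below depends on $\lambda_0$ or $\Lambda$.

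**Theorem 3.** *Let $\lambda=\lambda_k$, and suppose $I^k+B^k\le\lambda^2$. Then there is a solenoidal field $w=w^k$, supported in $\{|d(t_k)|<r_0\}$, such that, with $f=\varphi^k-\chi(t_k)$,*

$$\|w\|_{W^{1,\infty}}\lesssim1,\qquad\|w\|^2\lesssim B^k,\qquad\|\nabla w-f\,l\otimes\nu\|\lesssim\lambda,\tag{19}$$

$$\|w^\sharp\|_{L^4(\Gamma)}+\|((\nabla w)^T\xi)^\sharp\|_{L^2(\Gamma)}\lesssim\lambda .\tag{20}$$

*Put $V^{k+1}=u(t_k)+w^k$. If the hypothesis also holds for $k-1$, then*

$$\int_\Omega|\partial_\tau w^k||\zeta|\lesssim\lambda\|\zeta\|_{H^1}+\sqrt{\mathcal D^k}\,\|\zeta\|_{L^4}.\tag{21}$$

*Proof.* We use finitely many charts $(s,r)\in B_3\times(-2r_0,2r_0)$, with $B_3\subset\mathbb R^{n-1}$, which depend smoothly on $t$. Here $r=d$, and $s$ is constant along normals. We split $l$ by a partition of unity and add the resulting fields. So we may assume that $l$ is supported in $\{|s|<1\}$ in one chart.

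*Step 1: height functions.* For a Lipschitz weight $\omega$ with compact support in the chart, let $Z_\omega(s)=\int\omega f\,dr$. For $K\in C_c^\infty(B_1)$ let $K_\ell=\ell^{1-n}K(\cdot/\ell)$. We claim that for $\lambda\le\ell\le1$

$$\|\nabla(K_\ell*Z_\omega)\|_{L^2}\lesssim\lambda,\qquad\|\nabla(K_\ell*Z_\omega)\|_{L^\infty}\lesssim\lambda/\ell .\tag{22}$$

Write $Z_\omega=Z'+Z''$ with $Z'=\int\omega(\psi/c_W-\chi)\,dr$. Since $\xi$ is normal, $|\nabla_s\psi|\lesssim q|R|/\epsilon$. Lemma 1(a) gives

$$|\nabla Z'|\lesssim\langle f\rangle+\langle\iota\rangle^{1/2}+\langle\iota\rangle,\qquad|Z''|\lesssim\epsilon+\sqrt{\epsilon\langle\iota\rangle}.$$

Hence $|\nabla Z'|+|Z''|/\ell\le g_1+g_2$ with $\|g_1\|_{L^2}\lesssim\lambda$ and $\|g_2\|_{L^1}\lesssim\lambda^2$. As $n-1\le2$, Young's convolution inequality proves (22). If $\int K=1$, we also obtain $\|K_\ell*Z_\omega-Z_\omega\|_{L^1}\lesssim\ell\lambda$.

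Now fix an even mollifier $K$. Fix also $\omega=-\frac12\omega_1(s)\omega_2(r)$, with cut-off functions $0\le\omega_i\le1$ that equal $1$ on $B_2$ and on $[-r_0,r_0]$, respectively. Set $Z=Z^k=K_\ell*Z_\omega$ with $\ell=C_*\lambda$, where the constant $C_*$ is so large that $|\nabla Z|\le\frac12$. Then $\|Z\|_{L^2}^2\lesssim B^k$ and $\|Z\|_{H^1}\lesssim\lambda$.

*Step 2: the phase field is close to a graph.* We show that

$$\int_{B_2}\int_{-r_0}^{r_0}|\varphi^k-\operatorname{sgn}(r-Z(s))|\,dr\,ds\lesssim\lambda^2 .\tag{23}$$

Fix $s\in B_2$. Since $(\partial_r\psi)_-\le\iota$, the running maximum of $r\mapsto\psi/c_W$ differs from $\psi/c_W$ by $O(\langle\iota\rangle)$. Let $r_1$ be the point where this monotone function changes sign, or the appropriate endpoint. Then

$$\int|\varphi^k-\operatorname{sgn}(r-r_1)|\,dr\lesssim\langle q\rangle+\langle\iota\rangle\lesssim\epsilon+\langle\iota\rangle.$$

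It follows that $Z_\omega(s)=r_2+O(\epsilon+\langle\iota\rangle)$ with $r_2=\int_0^{r_1}\omega_2$. For $|r|<r_0$ we have $\operatorname{sgn}(r-r_1)=\operatorname{sgn}(r-r_2)$. Integrating over $s$ and using $\|Z-Z_\omega\|_{L^1}\lesssim\lambda^2$ gives (23).

*Step 3: definition of $w$.* We use the regularized distance [Li] to the graph of $Z$. Let $Z^*(s,a)=\int Z(s-ay)K(y)\,dy$. Since $|\partial_aZ^*|\le\frac12$, the equation

$$r=a+Z^*(s,a)$$

defines a smooth function $a(s,r)$, and $\operatorname{sgn}a=\operatorname{sgn}(r-Z(s))=:\tilde\chi$.

Let $\mathsf M$ now be the maximal operator on $\mathbb R^{n-1}$. A derivative of $Z^*$ can be put on $Z$, or on the kernel at the cost of a factor $1/|a|$. Thus

$$|a-r|+|a||\nabla(a-r)|\lesssim\mathsf MZ(s),\qquad|\nabla(a-r)|+|a||\nabla^2a|\lesssim\mathsf M\nabla Z(s).$$

Put $\Theta=\frac12(r|r|-a|a|)$ and $\mathfrak m=\mathsf MZ+\mathsf M\nabla Z$. In the variable $x$,

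$$|\Theta|+|\nabla\Theta|\lesssim\mathsf MZ,\qquad\nabla^2\Theta=(\chi-\tilde\chi)\,\nu\otimes\nu+O(\mathfrak m).$$

We define

$$w=\operatorname{div}\big(\Theta\,(\nu\otimes l-l\otimes\nu)\big).$$

This field is solenoidal, because the matrix is antisymmetric. It satisfies $|w|\lesssim\mathsf MZ$ and $\nabla w=(\tilde\chi-\chi)\,l\otimes\nu+O(\mathfrak m)$. Now (19) and (20) follow from (23), $l\cdot\xi=0$, the embedding $H^1\subset L^4$ and the maximal inequality.

*Step 4: the time difference of the height.* We claim that

$$\|\partial_\tau Z^k\|_{L^{4/3}}\lesssim\lambda+\sqrt{\mathcal D^k}.$$

The derivative $\partial_\ell(K_\ell*Z_\omega)$ is a sum of terms of the form (22), with the kernels $-y_iK(y)$. Since $\partial_\tau\ell\lesssim\Lambda\lambda\le1$, the change of $\ell$ contributes $O(\lambda)$.

For the remaining part let $\|\phi\|_{L^4(B_4)}=1$. For $t\in[t_{k-1},t_k]$ we have $\int\phi\,K_\ell*Z_\omega(t)\,ds=(f(t),\Phi)$. Here $\Phi=\tilde\omega\,(K_\ell*\phi)(s)$, and $\tilde\omega$ is $\omega$ divided by the Jacobian of the chart. Relative to $\Gamma(t)$, both $\varphi^{k-1}$ and $\varphi^k$ have $I+B\lesssim\lambda^2$. Also $\|(v^k-u)^\sharp\|_{L^4}\lesssim\lambda+\sqrt{\mathcal D^k}$ by (19) and (20) for $w^{k-1}$. We estimate the terms in (14).

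* The part of $(f,D_t\Phi)$ that contains $D_t\tilde\omega$ is $O(\lambda)$ by Lemma 1(c). The other part is $\int Z_{\omega D_ts}\cdot\nabla(K_\ell*\phi)\,ds$. It is $O(\lambda)$ by (22), since $D_ts$ is Lipschitz.
* By Hölder's inequality, $|((\varphi^{k-1}-\chi)(v^k-u),\nabla\Phi)|\lesssim\lambda\,\ell^{-1}\|(v^k-u)^\sharp\|_{L^4}\lesssim\lambda+\sqrt{\mathcal D^k}$.
* The term $(\chi(v^k-u),\nabla\Phi)=-(\chi\operatorname{div}z^k,\Phi)-2\int_\Gamma(v^k-u)\cdot\nu\,\Phi$ obeys the same bound.
* Finally, $|(\tilde\jmath,\nabla\Phi)|\lesssim\|\tilde\jmath\|/\ell\lesssim\lambda+\sqrt{\mathcal D^k}$, because $\epsilon\le\lambda^2$.

This proves the claim.

*Step 5: proof of (21).* Interpolate $Z$ affinely on $[t_{k-1},t_k]$, and define $w(t)$ by Step 3 with the geometry at time $t$. At fixed $(s,r)$ we have $\partial_ta=-(\partial_\tau Z^k)^*/(1+\partial_aZ^*)$. Hence $|\partial_ta|+|a||\nabla\partial_ta|\lesssim\mathsf M\partial_\tau Z^k$, and the same bound holds for $|\partial_t\Theta|+|\partial_t\nabla\Theta|$. Taking the motion of the chart into account, we get

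$$|\partial_tw|\lesssim\mathsf M\partial_\tau Z^k+|\tilde\chi-\chi|+\mathfrak m .$$

Since $\langle\tilde\chi-\chi\rangle\le2|Z|$, Hölder's inequality and Step 4 give (21). ∎

## 4 Proof of the error estimate

Put $V^0=V^1$ and $\mathcal G^k=\frac12\int\rho^{k-1}|z^k|^2+I^k+B^k$. We take $\lambda_0^2\ge\delta_0$, so that $w^0$ exists and $\mathcal G^0\lesssim\delta_0$. For suitable $\lambda_0$ and $\Lambda$ we prove $\mathcal G^k\le\lambda_k^2$ by induction. Suppose that this holds up to the index $k$.

We write $\lambda=\lambda_k$, $w=w^k$ and $f=\varphi^k-\chi$. We omit the index $k+1$ from $v,V,z,\mu$, and we evaluate the solution of (2) at $t_k$. A term is called *negligible* if, for every $\theta>0$ and all $\delta\le\delta(\theta)$, its modulus is at most

$$\theta(\mathcal D^k+\mathcal D^{k+1})+C_\theta\big(\lambda^2+\mathcal G^{k+1}+1_{\{k=0\}}\big).$$

We write $\simeq$ for equality up to negligible terms. By Lemma 3, $N$ and $\hat I$ are negligible.

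**The discrete test function.** Under A4 there is a linear Fortin operator $\Pi$ for the Taylor–Hood pair on $\mathcal T^{k+1}$ [DST, Section 2.4]. It preserves zero traces and the divergence tested with $\mathcal V^{k+1}$, it reproduces affine fields, and it is locally $W^{1,p}$ stable for $1\le p\le\infty$. Let $e_V=V-\Pi V$ and $z_h=z+e_V\in\mathcal X^{k+1}$.

Call a function *tame* if it is the sum of three parts that are $O(1)$ in $BV\cap L^\infty$, $O(1)$ in $H^1$, and $O(\lambda)$ in $L^2$. By Poincaré's inequality and $H\le\lambda^2$, a tame function is approximated to order $\lambda$ in $L^2$, both by $\mathcal V^{k+1}$ and patchwise by constants.

The function $\varphi^k$ is tame, since $\psi(\varphi^k)$ is bounded in $BV$. By (3) and (19), $\nabla V=A+\varphi^kl\otimes\nu+O_{L^2}(\lambda)$ is tame as well. Hence

$$\|e_V\|_{L^\infty}\lesssim H,\qquad\|\nabla e_V\|_{L^\infty}\lesssim1,\qquad\|\nabla e_V\|\lesssim\lambda .\tag{24}$$

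Test (5) with $z_h$, add (9), and use (8) and Korn's inequality. For some $c>0$ this gives

$$
\begin{aligned}
&\partial_\tau\Big(\int_\Omega\frac{\rho^k}2|z|^2+E(\varphi^{k+1})\Big)+c\,\mathcal D^{k+1}+c\,\tau\|\partial_\tau z\|^2\\
&\qquad\le-(\mu\nabla\varphi^k,V)+(\mu\nabla\varphi^k,e_V)-\mathcal A^k(z;e_V)-\mathcal A^k(V;z_h)+(\rho^kg,z_h).
\end{aligned}\tag{25}
$$

Since $(\nabla\varphi^k,e_V)=0$, we may subtract the mean of $\mu$ in the second term on the right. That term is therefore $O(H\epsilon^{-1/2}\|\nabla\mu\|)=O(N)$.

**The mass balance.** With $\mathcal M(\zeta)=(\partial_\tau\rho^k,\zeta)-(b^k,\nabla\zeta)$ we can write

$$\mathcal A^k(y;\tilde y)=\big(\rho^{k-1}\partial_\tau y^{k+1}+(b^k\cdot\nabla)y^{k+1},\tilde y\big)+(2\eta^kDy^{k+1},D\tilde y)+\tfrac12\mathcal M(y^{k+1}\cdot\tilde y).$$

By A5 the density is affine on the range of the phase field. For $k\ge1$, (13) thus gives

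$$\mathcal M(\zeta)=\rho'(0)\big(j^k-\mathsf d\varphi^kv^k+m\nabla\mu^k,\nabla\zeta\big)+\rho(0)(\operatorname{div}z^k,\zeta).$$

Here $\operatorname{div}z^k$ is orthogonal to $\mathcal V^k$, and $\|\mathsf d\varphi^k\|_{L^3}^3\lesssim\|\mathsf d\varphi^k\|^2\lesssim\epsilon$. Therefore

$$|\mathcal M(\zeta)|\lesssim\big(\lambda+\epsilon^{1/3}\sqrt{\mathcal D^k}\big)\|\nabla\zeta\|.$$

For $k=0$ we have $|\mathcal M(\zeta)|\lesssim\|\nabla\zeta\|$. So both terms with $\mathcal M$ in (25) are negligible. By (24) and $\|b^k\|\lesssim1+\sqrt{\epsilon\mathcal D^k}$, the term $|\mathcal A^k(z;e_V)|$ is at most $c\tau\|\partial_\tau z\|^2+CH^2/\tau$ plus negligible terms.

**Inertia.** For $k\ge1$ we have

$$\|b^k-\rho^ku\|\lesssim\lambda+\sqrt{\epsilon\mathcal D^k},\qquad\|\rho^k-\rho^{k-1}\|+\|\partial_\tau u-\partial_tu\|\lesssim\lambda .$$

Lemma 1(c) and (19) give $\int(|f|+|\nabla w|)|z_h|\lesssim\lambda\|z_h\|_{H^1}$. The term with $\partial_\tau w^k$ is negligible by (21), since $\|z\|_{L^4}^2\le\theta\|\nabla z\|^2+C_\theta\|z\|^2$. Therefore

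$$\big(\rho^{k-1}\partial_\tau V+(b^k\cdot\nabla)V-\rho^kg,z_h\big)\simeq\big(\rho(\chi)(D_tu-g),z_h\big).$$

For $k=0$ both sides are negligible.

**Viscosity.** Let $\mathsf S(r)=2\eta(r)\operatorname{sym}(A+r\,l\otimes\nu)$ and $Y=\frac12(\mathsf S(1)-\mathsf S(-1))$. The function $\mathsf S$ differs from its affine interpolant at $\pm1$ by $O(q(r))$. Hence

$$2\eta^kDV-2\eta(\chi)Du=fY+O_{L^2}(\lambda).$$

By the stress condition in (2), $Y\nu$ is parallel to $\nu$ on $\Gamma$. So the rows of $Y-(\xi\cdot Y\xi)\mathrm{Id}$ are tangential on $\Gamma$, and Lemma 1(d) applies to them. The remaining term $(f\,\xi\cdot Y\xi,\operatorname{div}z_h)$ is $O(\lambda\|\nabla z_h\|)$, because its first entry is tame. Thus $(2\eta^kDV,Dz_h)\simeq(2\eta(\chi)Du,Dz_h)$.

The weak form of (2) reads

$$(\rho(\chi)(D_tu-g),z_h)+(2\eta(\chi)Du,Dz_h)=c_W(\chi,z_h\cdot\nabla\operatorname{div}\xi)+(p+c_W\chi\operatorname{div}\xi,\operatorname{div}z_h).$$

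The first entry of the last term is tame as well. We arrive at

$$-\mathcal A^k(V;z_h)+(\rho^kg,z_h)\simeq-c_W(\chi,z\cdot\nabla\operatorname{div}\xi).\tag{26}$$

**Capillarity.** In this paragraph $q,\psi,R,P,\iota$ refer to $\hat\varphi$. By (16) and (17),

$$-(\mu\nabla\varphi^k,V)=(\varphi^k,V\cdot\nabla\mu)\simeq-((\mu+\kappa)\nabla\hat\varphi,V)=-\int_\Omega\epsilon\nabla\hat\varphi\otimes\nabla\hat\varphi:\nabla V .\tag{27}$$

By (13), (17) and Lemma 1(a),

$$c_W\partial_\tau(\varphi^{k+1},\operatorname{div}\xi(t_{k+1}))\simeq c_W(\varphi^k,z\cdot\nabla\operatorname{div}\xi)+(\psi,(\partial_t+V\cdot\nabla)\operatorname{div}\xi).\tag{28}$$

The terms with $z$ in (26) and (28) add up to $c_W(f,z\cdot\nabla\operatorname{div}\xi)$, which is negligible. Let $\mathcal C$ be the sum of the last terms in (27) and (28). We use the identities

$$\epsilon\nabla\hat\varphi\otimes\nabla\hat\varphi=\frac1\epsilon R\otimes R+\frac q\epsilon\,\xi\otimes R+\nabla\psi\otimes\xi,$$

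$$(\nabla\psi,(\xi\cdot\nabla)V)=(\nabla\psi,(V\cdot\nabla)\xi)+(\psi,V\cdot\nabla\operatorname{div}\xi).$$

The second holds because $\operatorname{div}(V\otimes\xi-\xi\otimes V)$ is solenoidal. With $\dot\xi=(\partial_t+V\cdot\nabla)\xi$ we obtain

$$\mathcal C=-\int_\Omega\frac1\epsilon R\otimes R:\nabla V-\int_\Omega\frac q\epsilon R\cdot\big(\dot\xi+(\nabla V)^T\xi\big)-\int_\Omega\frac{q^2}\epsilon\,\xi\cdot\dot\xi .$$

Let $\mathfrak n=(|w|+|(\nabla w)^T\xi|)^\sharp$, extended constantly along the normal segments and by zero elsewhere. By (4),

$$|\dot\xi+(\nabla V)^T\xi-\alpha\xi|\lesssim|\vartheta|+\mathfrak n,\qquad|\xi\cdot\dot\xi|\lesssim\vartheta^2+\mathfrak n|\vartheta| .$$

Lemma 1(a), (19) and (20) give

$$\int_\Omega\mathfrak n^2\frac{q^2}\epsilon\lesssim\int_\Gamma\mathfrak n^2(1+\langle\iota\rangle)\lesssim\lambda^2+\hat I.$$

Moreover, $\epsilon^{-1}qR\cdot\xi=P+O(\iota)$. Together with (12) this shows

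$$\mathcal C=-\int_\Omega\alpha P+O(\hat I+\lambda^2).$$

By Lemma 4, $\mathcal C$ is negligible.

**The volume error.** We apply (14) on $[t_k,t_{k+1}]$ with $\Phi=\vartheta$. By (4), its first term is $O(B^k+B^{k+1}+\tau)$. Up to negligible terms, the second equals

$$(f,(z+w)\cdot\nabla\vartheta)-(\operatorname{div}z,|\vartheta|-\mathcal I|\vartheta|).$$

This is negligible by Lemma 1(c) and (20).

**The Gronwall argument.** Let

$$\mathcal L^k=E(\varphi^k)+c_W(\varphi^k,\operatorname{div}\xi(t_k))-(\varphi^k-\chi(t_k),\vartheta(t_k)).$$

By Lemma 1(a), $|\mathcal L^k-I^k-B^k|\lesssim\epsilon+\sqrt{\epsilon I^k}$. We have shown that

$$\partial_\tau\Big(\int_\Omega\frac{\rho^k}2|z^{k+1}|^2+\mathcal L^{k+1}\Big)+c\,\mathcal D^{k+1}$$

is bounded above by negligible terms. Fix $\theta$ small, sum over the steps $0,\dots,k$, and apply the discrete Gronwall lemma. Since $\tau\sum_{j\le k}\lambda_j^2\le\lambda_{k+1}^2/(2\Lambda)$, we get

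$$\mathcal G^{k+1}+\tau\sum_{j\le k+1}\mathcal D^j\le C_1(\delta_0+\delta)+\frac{C_1}{2\Lambda}\lambda_{k+1}^2 .$$

The constant $C_1\ge1$ does not depend on $\lambda_0$ or $\Lambda$, and we may assume $\mathcal G^0\le C_1\delta_0$. Choose $\Lambda=C_1$ and $\lambda_0^2=2C_1(\delta_0+\delta)$. For small $\delta_*$ the conditions of Section 3 hold, and the right-hand side is at most $\lambda_{k+1}^2$. This closes the induction.

Estimate (11) now follows from (19), Lemma 1(c) and the identity $E-\gamma|\Gamma|=I-(\psi-c_W\chi,\operatorname{div}\xi)$. ∎

## 5 Necessity of the resolution conditions

In this section we assume only A1–A3 and $\varphi^k\in\mathcal V^{k+1}$. Consider a sequence of computations with $\epsilon,\tau\to0$ and $E(\varphi^0)\to\gamma|\Gamma(0)|$. We say that it *converges* if

$$\max_k\big(\|v^k-u(t_k)\|+\|\varphi^k-\chi(t_k)\|_{L^1}\big)\to0 .$$

We say that the interface *moves* if $\chi$ is not constant in time.

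Fix open intervals $\mathcal J_0\Subset\mathcal J_1\Subset\mathcal J_2\Subset(0,1)$ such that $W'\le-c<0$ on $\mathcal J_2$. Let $\omega$ be a Lipschitz function that increases from $0$ to $1$ within $\mathcal J_0$. Then

$$|\omega(\varphi^{k+1})-\omega(\varphi^k)|\lesssim|\mathsf d\varphi^{k+1}|\,1_{\{\varphi^k\in\mathcal J_1\}}+|\mathsf d\varphi^{k+1}|^2,\qquad|\{\varphi^k\in\mathcal J_1\}|\lesssim\epsilon E(\varphi^k).\tag{29}$$

### 5.1 The time step

**Theorem 4.** *For bounded initial energy,*

$$\max_k\|\varphi^k-\varphi^0\|_{L^1}\lesssim\epsilon\sqrt{\mathcal S/\tau}+\sqrt\epsilon .\tag{30}$$

*In particular, the discrete interface is frozen in the limit if $\tau/\epsilon^2\to\infty$. If the computations converge, then $\mathcal S\to0$. If in addition the interface moves, then $\tau=o(\epsilon^2)$.*

*Proof.* By (29) and the Cauchy–Schwarz inequality,

$$\sum_k\|\omega(\varphi^{k+1})-\omega(\varphi^k)\|_{L^1}\lesssim\epsilon\sqrt{M\mathcal S}+\epsilon\mathcal S.$$

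Together with $\|2\omega(\varphi^k)-1-\varphi^k\|_{L^1}\lesssim\|q(\varphi^k)\|\lesssim\sqrt\epsilon$, this proves (30).

By Theorem 1,

$$\int_\Omega\frac{\rho^{M-1}}2|v^M|^2+E(\varphi^M)+\tau\sum_{k<M}\int_\Omega\big(2\eta^k|Dv^{k+1}|^2-\rho^kg\cdot v^{k+1}\big)+c\,\mathcal S\le\int_\Omega\frac{\rho^0}2|v^0|^2+E(\varphi^0).$$

Suppose that the computations converge. Then the right-hand side, the kinetic energy and the work of gravity converge to their counterparts for (2). The viscous term is weakly lower semicontinuous, and $\liminf E(\varphi^M)\ge\gamma|\Gamma(T)|$ by the Modica–Mortola inequality.

The solution of (2) satisfies the corresponding balance with equality and without $\mathcal S$. Hence $\mathcal S\to0$. If the interface moves, (30) gives $\tau/\epsilon^2\lesssim\mathcal S$. ∎

**Corollary.** *Assume A1–A5, $\delta_0\to0$ and $H^2=o(\tau)$. Let $H=o(\epsilon^{3/2})$ in case (DW), and $h=o(\epsilon^2)$ in case (DO). If the interface moves, then the computations converge if and only if $\tau=o(\epsilon^2)$.*

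### 5.2 The mesh size

Refining the mesh inside the interface dissipates energy. Over the volume swept by the interface this adds up to the order $H^2/\epsilon^3$, which leads to the following result.

**Theorem 5.** *Assume (DW), and let the interface move. Let $\mathcal T^0$ be quasi-uniform of size $H$ and satisfy the conditions in A4. Suppose that $\epsilon^3\lesssim H^2\le\tau$ and $\tau\ge\epsilon^{7/3}$. Then there are nested refinements $\mathcal T^k$ of $\mathcal T^0$ that satisfy A4 and for which the computations do not converge.*

*Proof.* Before computing step $k+1$, call a simplex $S\in\mathcal T^0$ *eligible* if it has not been split yet and $\varphi^k(S)\subset\mathcal J_2$. We split eligible simplices at their barycentres, one after another. We stop when none is left, or when the volume split in this step reaches $\epsilon^2$. In the latter case we call the step *full*. The resulting meshes are conforming and uniformly shape regular. Let $A_k$ be the set split in this step, and let $\Omega_0$ be the set that is never split.

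Suppose that the computations converge. By Theorem 4, $\mathcal S\to0$ and eventually $H\le\epsilon$, so that $|A_k|\lesssim\epsilon^2$.

*The split volume does not tend to zero.* Let $x\in\Omega_0$ and $\varphi^k(x)\in\mathcal J_1$. Then either the step is full, or $|\nabla\varphi^k|\gtrsim1/H$ on the simplex containing $x$. There are at most $|\Omega|\epsilon^{-2}$ full steps. Simplices of the second kind have total volume $O(H^2/\epsilon)$ in each step. So (29) gives

$$\sum_k\|\omega(\varphi^{k+1})-\omega(\varphi^k)\|_{L^1(\Omega_0)}\lesssim\sqrt{\mathcal S}+H\sqrt{\mathcal S/\tau}+\epsilon\mathcal S\to0 .$$

Since the interface moves, $\sum_k|A_k|=|\Omega\setminus\Omega_0|$ stays bounded away from zero.

*The split volume tends to zero.* For $S\subset A_k$, test (7) with the hat function $\Phi_S$ of the new node. Since $\varphi^k$ is affine on $S$, we have $(\nabla\varphi^k,\nabla\Phi_S)=0$. Therefore

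$$|S|\lesssim|(W'(\varphi^k),\Phi_S)|\lesssim\int_S\Big(\frac{\epsilon^2}H|\nabla\mathsf d\varphi^{k+1}|+|\mathsf d\varphi^{k+1}|+\epsilon|\mu^{k+1}|\Big).$$

By the Cauchy–Schwarz inequality and summation over $S$,

$$|A_k|\lesssim\Big(\frac{\epsilon^3}{H^2}+\epsilon\Big)\|\mathsf d\varphi^{k+1}\|_\epsilon^2+\epsilon^2\|\mu^{k+1}\|_{L^2(A_k)}^2 .$$

Testing (7) with constants and using $|W'|\lesssim q$ shows that the mean of $\epsilon\mu^{k+1}$ is $O(\sqrt\epsilon)$. By the embedding $H^1\subset L^6$, the last term is therefore at most

$$C\epsilon|A_k|+C\epsilon^2|A_k|^{2/3}\|\nabla\mu^{k+1}\|^2.$$

We absorb the first part, use $|A_k|\lesssim\epsilon^2$ in the second, and sum over $k$:

$$\sum_k|A_k|\lesssim\Big(\frac{\epsilon^3}{H^2}+\epsilon+\frac{\epsilon^{7/3}}\tau\Big)\mathcal S\to0 .$$

This is a contradiction. ∎

**Remark 3.** Take $\tau=\epsilon^{9/4}$, $H=\epsilon^{3/2}$ and the data of Remark 2. Then $\delta_0$ and all terms of $\delta$ tend to zero, except for $H^2/\epsilon^3=1$. So the condition $H=o(\epsilon^{3/2})$ cannot be weakened within the class of meshes A4. This does not exclude weaker conditions on special meshes.

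## 6 Conclusion

The scheme of [GHK] approximates smooth two-phase flows with different densities and viscosities, with an explicit error bound whose constant does not depend on the interface width. The time step has to satisfy $\tau=o(\epsilon^2)$. For double-well energies the mesh condition $H=o(\epsilon^{3/2})$ is sharp on adaptive meshes.

Several questions remain open. In case (DW) we have not shown a priori that the density cut-off stays inactive. In case (DO) we do not claim that $h=o(\epsilon^2)$ is optimal. Coarsening that alters the phase field is not covered, and neither are changes of topology.
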